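\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\divisor}{\operatorname{div}}

\title[Pole orders and K\"ahler--Einstein surfaces]
{Pole Orders and Compact Projectively Induced K\"ahler--Einstein Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caib\u{a}r and Loi proved that the Veronese embeddings of $\PP^2$ and the
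Segre--Veronese embeddings of $\PP^1\times\PP^1$ of bidegree $(m,m)$ account
for all holomorphic isometric immersions of compact K\"ahler--Einstein
surfaces into finite-dimensional projective spaces. We give a short proof.
The volume form of such a surface $X$ continues meromorphically to
$X\times\bar X$, and two local computations show that it has either a triple
pole along some hypersurface or only double poles. This alternative
determines the surface, the metric and the immersion together. The del Pezzo
surfaces are not examined degree by degree, and no existence or uniqueness
theorem for K\"ahler--Einstein metrics is used.
\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler metric $g$ on a complex manifold $X$ is \emph{projectively induced}
if $g=\varphi^*g_{\FS}$ for some holomorphic immersion
$\varphi:X\to\PP^N$ with $N<\infty$. The systematic study of these metrics
goes back to Calabi \cite{Calabi}. They are expected to be Einstein only in
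the presence of a transitive group of isometries
\cite[Chapter~4]{LoiZedda}. For compact manifolds the expectation reads as
follows.

\begin{conjecture}[Loi--Zedda]\label{conj}
A connected compact K\"ahler--Einstein manifold with projectively induced
metric is homogeneous.
\end{conjecture}

Codimensions one and two were settled by Smyth, Chern and Tsukada
\cite{Smyth,Chern,Tsukada}, and Hulin \cite{Hulin2000} showed that the
Einstein constant of a compact example is always positive. Metrics with torus
symmetry are treated in \cite{ALZ,MannoSalis,DiScalaSombra}. Recently
Caib\u{a}r and Loi \cite{CaibarLoi} settled the case of surfaces, with no
hypothesis on the symmetry or the codimension. Our aim is to give a simpler
proof of their theorem.

\begin{theorem}[Caib\u{a}r--Loi]\label{thm:main}
Let $\varphi:(X,g)\to(\PP^N,g_{\FS})$, $N<\infty$, be a holomorphic isometric
immersion of a connected compact K\"ahler--Einstein surface. Then $(X,g)$ is
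homogeneous. Moreover, replace $\PP^N$ by the linear span of $\varphi(X)$.
Then, up to a biholomorphic isometry of $X$ and a unitary transformation of
$\PP^N$, exactly one of the following holds, for some integer $m\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(X,g)=(\PP^2,mg_{\FS})$, $N=\binom{m+2}{2}-1$, and $\varphi$ is the
Veronese embedding
\[
[Z]\longmapsto
\left[\sqrt{\frac{m!}{\alpha_0!\alpha_1!\alpha_2!}}\;
Z_0^{\alpha_0}Z_1^{\alpha_1}Z_2^{\alpha_2}
\right]_{\alpha_0+\alpha_1+\alpha_2=m}.
\]
\item $(X,g)=\bigl(\PP^1\times\PP^1,m(g_{\FS}\oplus g_{\FS})\bigr)$,
$N=(m+1)^2-1$, and $\varphi$ is the Segre--Veronese embedding
\[
([Z],[W])\longmapsto
\left[\sqrt{\binom ma\binom mb}\;Z_0^{m-a}Z_1^aW_0^{m-b}W_1^b
\right]_{0\le a,b\le m}.
\]
\end{enumerate}
\end{theorem}

The proof in \cite{CaibarLoi} eliminates the del Pezzo surfaces of index one
according to their degree. Degrees one to four require Hulin's injectivity
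theorem \cite{Hulin1996}, the Gauss map and rank estimates for Hermitian
forms. Degree five requires a representation of $S_5$ and an explicit
curvature calculation, degree six a toric classification \cite{ALZ}, and
degrees seven and eight the nonexistence of K\"ahler--Einstein metrics. The
metric is then identified by the Bando--Mabuchi theorem \cite{BandoMabuchi}.
None of these ingredients appears below. Apart from general facts of
algebraic geometry, we use only the classical list of del Pezzo surfaces.

The idea is to factor the kernel
$F(x,y)=\sum\varphi_i(x)\overline{\varphi_i(y)}$ into irreducible factors on
$X\times\bar X$. Each factor determines a line bundle $L_j$ on $X$ without
base points, and the Einstein equation gives
\[
-K_X=\sum_j k_jL_j,
\]
where $k_j$ is the order of the pole of the complexified volume form along
the $j$-th factor. Because $F$ has no zero on the diagonal, these orders can
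be computed: $k_j=3$ whenever $L_j^2>0$, and all $k_j$ equal $2$ if all
$L_j^2$ vanish. The first case leads to $\PP^2$ and the second to
$\PP^1\times\PP^1$.

Several ideas are borrowed. Polarizing the potential is Calabi's device
\cite{Calabi}, and the divisor of $F$ is already used in \cite{CaibarLoi} to
extract a root of $F$. In the rotation invariant case, Manno and Salis
\cite[Section~2]{MannoSalis} constrain the roots of the kernel on a
coordinate axis, and their multiplicities, by means of the Monge--Amp\`ere
equation. Ganguly and Sahi \cite{GangulySahi} analyse the poles of a
polarized expression in their work on Bergman--Einstein metrics. Step~1 below
is Hulin's volume argument \cite{Hulin2000} in our notation, and the
computation in Step~3a is a complexified form of the classical fact that a
Levi-flat hypersurface is foliated by complex curves. What we add is the
determination of the orders $k_j$ from the numbers $L_j^2$.

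There are five steps. The first shows that $X$ is a del Pezzo surface, the
second factors the kernel, and the third computes the pole orders. The fourth
identifies $X$ and the bundles $L_j$. After that, the fifth step needs only
linear algebra to recover $g$ and $\varphi$.

\section{Preliminaries}

\subsection{Normalization and the Einstein equation}

Let $X,g,\varphi$ be as in Theorem~\ref{thm:main}. The K\"ahler form of
$g_{\FS}$ is taken to be $\frac i2\partial\bar\partial\log|Z|^2$. The bundle
$H:=\varphi^*\OO(1)$ is positive, so by Kodaira's theorem $X$ is projective
and $H$ is ample. Write $\varphi=[\varphi_0:\dots:\varphi_N]$ with
$\varphi_i\in H^0(X,H)$. Passing to the span of the image, we assume that the
$\varphi_i$ are linearly independent.

Let $\Ric(g)=2\mu g$. In local coordinates and a local frame of $H$,
\begin{equation}\label{eq:einstein}
g_{a\bar b}=\partial_a\partial_{\bar b}\log\sum_i|\varphi_i|^2,
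\qquad
\partial_a\partial_{\bar b}\log\det(g_{c\bar d})=-\mu\,g_{a\bar b}.
\end{equation}
In particular
\begin{equation}\label{eq:class}
c_1(-K_X)=\mu\,c_1(H)\quad\text{in }H^2(X,\mathbb R).
\end{equation}

\subsection{The polarized kernel and its divisor}

Let $\bar X$ be $X$ with the conjugate complex structure. The two surfaces
have the same points and the same curves. We write $z=(z_1,z_2)$ and
$w=(w_1,w_2)$ for local holomorphic coordinates on the two factors of
$X\times\bar X$; near the diagonal $\{(x,x)\}$ they can be chosen so that the
diagonal is $\{w=\bar z\}$. For a local meromorphic function $G\not\equiv0$
put
\[
\Omega(G):=\bigl(\partial_{z_a}\partial_{w_b}\log G\bigr)_{a,b=1,2}.
\]
This matrix does not change when $G$ is multiplied by a function of $z$ or a
function of $w$. It therefore defines a global meromorphic tensor whenever $G$
is a meromorphic section of an external product $L\boxtimes\bar M$ of line
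bundles.

The \emph{kernel} of $\varphi$ is the holomorphic section
\[
F(x,y):=\sum_i\varphi_i(x)\overline{\varphi_i(y)}
\]
of $H\boxtimes\bar H$. It is positive on the diagonal. The determinant
\[
\Delta:=\det\Omega(F)
\]
is a meromorphic section of $K_X\boxtimes K_{\bar X}$. It is holomorphic
where $F\ne0$ and equals $\det(g_{a\bar b})$ on the diagonal. A holomorphic
function vanishing on $\{w=\bar z\}$ vanishes identically, so
\eqref{eq:einstein} continues to the identity
\begin{equation}\label{eq:polarized}
\Omega(\Delta)=-\mu\,\Omega(F)\qquad\text{on }X\times\bar X.
\end{equation}

Decompose the zero divisor of $F$ into distinct irreducible hypersurfaces,
\[
\divisor F=\sum_{j=1}^r m_jD_j,\qquad m_j\ge1,
\]
and let $k_j:=-\operatorname{ord}_{D_j}\Delta$ be the pole order of $\Delta$
along $D_j$. The basic observation is that \emph{no $D_j$ meets the
diagonal}. Hence $D_j$ contains no fibre $\{x\}\times\bar X$ or
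$X\times\{y\}$, and since $\dim D_j=3$, it projects onto both factors. By
generic smoothness both projections are submersions at a general point of
$D_j$. Equivalently, a reduced local equation $p$ of $D_j$ satisfies
\begin{equation}\label{eq:generic}
d_zp\ne0,\qquad d_wp\ne0\qquad\text{at a general point of }D_j.
\end{equation}
We write $O(p^{-k})$ for a meromorphic function with a pole of order at most
$k$ along $\{p=0\}$.

\begin{lemma}\label{lem:orders}
For every $j$ one has $k_j=\mu m_j$.
\end{lemma}

\begin{proof}
If $G$ has order $\nu\in\ZZ$ along $\{p=0\}$, then
\[
\partial_{z_a}\partial_{w_b}\log G=-\nu\,\frac{p_{z_a}p_{w_b}}{p^2}+O(p^{-1}).
\]
Apply this to $\Delta$ and to $F$, and compare the double poles in
\eqref{eq:polarized}, using \eqref{eq:generic}.
\end{proof}

\subsection{Standard facts from algebraic geometry}\label{sec:standard}

A del Pezzo surface, that is, a smooth projective surface with ample
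anticanonical bundle, is either $\PP^1\times\PP^1$, with $K^2=8$, or the
blow-up of $\PP^2$ at $b$ points, $0\le b\le8$, with $K^2=9-b$
\cite[Chapter~8]{Dolgachev}. We need three consequences for a del Pezzo
surface $X$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $K_X^2\ge9$, then $X\simeq\PP^2$.
\item If $K_X$ is divisible by $2$, then $X\simeq\PP^1\times\PP^1$. Indeed,
the canonical degree of a line in $\PP^2$, or of an exceptional curve, is odd.
\item Both $X$ and $X\times\bar X$ are simply connected and have
$H^1(\OO)=H^2(\OO)=0$. So on each of them $c_1$ identifies the Picard group
with the torsion-free group $H^2(\,\cdot\,,\ZZ)$. By the K\"unneth formula,
every line bundle on $X\times\bar X$ has the form $L\boxtimes\bar M$.
\end{enumerate}

For a hypersurface $D\subset X\times\bar X$, define its \emph{slices} by
\[
D^y:=\{x:(x,y)\in D\},\qquad D_x:=\{y:(x,y)\in D\}.
\]
The following fact is also standard.

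\begin{lemma}\label{lem:slices}
If $D$ is irreducible and projects onto both factors, then for general $y$
all irreducible components of $D^y$ have the same homology class. The same
holds for $D_x$ with $x$ general.
\end{lemma}

\begin{proof}
Let $\widetilde D\to D$ be a resolution and let $\widetilde D\to T\to\bar X$
be the Stein factorization of the projection. The variety $T$ is irreducible,
and over a dense Zariski open subset of $T$ the first map is a smooth fibre
bundle with connected fibres. These fibres are therefore homologous. The
exceptional locus of the resolution has dimension at most two, so it meets a
general fibre in a finite set. Hence, for general $y$, the components of $D^y$
are the birational images of the fibres over the points of $T$ above $y$.
The second assertion is symmetric.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
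We keep the notation of the previous section.

\medskip
\noindent\textbf{Step 1: Positivity of the Einstein constant.}
Suppose that $\mu\le0$. By Lemma~\ref{lem:orders}, $\Delta$ is then
holomorphic on $X\times\bar X$. Fix $y\in\bar X$, and fix coordinates $w$ and
a frame of $\bar H$ near $y$. The quotients
\[
\theta_b:=\frac{F_{w_b}(\,\cdot\,,y)}{F(\,\cdot\,,y)},\qquad b=1,2,
\]
are rational functions on $X$, and
\[
\eta:=d\theta_1\wedge d\theta_2=\Delta(\,\cdot\,,y)\,dz_1\wedge dz_2
\]
is a holomorphic $2$-form on all of $X$, nonzero at the point $y$. Thus the
map $(\theta_1,\theta_2):X\setminus\{F(\,\cdot\,,y)=0\}\to\CC^2$ is dominant.
Its image contains a nonempty Zariski open set and so has infinite Euclidean
volume. Changing variables gives $\int_X\eta\wedge\bar\eta=\infty$, which is
impossible on a compact surface.

Therefore $\mu>0$. All the $k_j$ are positive, and $X$ is a del Pezzo surface
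by \eqref{eq:class}.

\medskip
\noindent\textbf{Step 2: Factorization of the kernel.}
By Section~\ref{sec:standard}(c), $D_j$ is the divisor of a section $P_j$ of
some bundle $L_j\boxtimes\bar M_j$. Since $P_j$ has no zero on the diagonal,
the smooth line bundle $L_j\otimes\bar M_j$ on $X$ is trivial. Hence
$c_1(L_j)=c_1(M_j)$, and so $L_j\simeq M_j$. By the K\"unneth formula, and
after rescaling one factor,
\[
F=\prod_jP_j^{m_j},\qquad
P_j\in H^0(X,L_j)\otimes\overline{H^0(X,L_j)}.
\]
Together with \eqref{eq:class} and Lemma~\ref{lem:orders}, this gives
\begin{equation}\label{eq:decomposition}
H=\sum_jm_jL_j,\qquad -K_X=\sum_jk_jL_j.
\end{equation}
The section $P_j(\,\cdot\,,x)$ does not vanish at $x$, so $L_j$ has no base
points. It is nontrivial, since $P_j$ is not constant. Consequently
$L_i\cdot L_j\ge0$ and $L_j\cdot H>0$ for all $i$ and $j$.

\medskip
\noindent\textbf{Step 3: The pole orders.}

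\smallskip
\noindent\emph{Step 3a: if $L_j^2>0$, then $k_j=3$.}
Write $D=D_j$ and take a general point $(x,y)\in D$. By \eqref{eq:generic},
the curve $D^y$ is smooth at $x$ and the curve $D_x$ is smooth at $y$. Let $C$
be the component of $D^y$ through $x$, and $C'$ the component of $D_x$
through $y$, both regarded as curves in $X$. The two slices are the zero sets
of the sections $P_j(\,\cdot\,,y)$ and $\overline{P_j(x,\,\cdot\,)}$ of $L_j$.
By Lemma~\ref{lem:slices}, the class of $L_j$ is a positive multiple of $[C]$
and also of $[C']$. Thus $C\cdot C'>0$, so $C\times C'$ meets the diagonal.
It follows that
\begin{equation}\label{eq:noproduct}
C\times C'\not\subset D.
\end{equation}

Choose coordinates centred at $(x,y)$ in which $C'=\{w_1=0\}$ and $D$ is a
graph,
\[
D=\{p=0\},\qquad p=z_1-\psi(z_2,w_1,w_2).
\]
This is possible by \eqref{eq:generic}, and we have $\psi(0,0,w_2)=0$ and
$\psi_{w_1}\neq0$ near the origin. The determinant of $\Omega(p)$ is the
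Jacobian, with respect to $w$, of the pair
$(\partial_{z_1}\log p,\,\partial_{z_2}\log p)=(1/p,\,-\psi_{z_2}/p)$. Hence
\[
\det\Omega(p)=-\frac{J}{p^3},\qquad
J:=\psi_{w_1}\psi_{z_2w_2}-\psi_{w_2}\psi_{z_2w_1}
=\psi_{w_1}^2\,\partial_{z_2}\!\left(\frac{\psi_{w_2}}{\psi_{w_1}}\right).
\]
Near $(x,y)$ we have $F=p^{m_j}u$ with $u$ invertible, so
$\Omega(F)=m_j\Omega(p)+\Omega(u)$. The entries of $\Omega(p)$ are
$O(p^{-2})$ and those of $\Omega(u)$ are holomorphic. Therefore
\begin{equation}\label{eq:triple}
\Delta=-\frac{m_j^2J}{p^3}+O(p^{-2}).
\end{equation}

Suppose that $J\equiv0$. Then $\psi_{w_2}/\psi_{w_1}$ is independent of $z_2$.
It vanishes for $z_2=w_1=0$, hence everywhere on $\{w_1=0\}$. This means that
$\psi(z_2,0,w_2)=\psi(z_2,0,0)$, so $D$ contains
\[
\{z_1=\psi(z_2,0,0)\}\times\{w_1=0\},
\]
which is a neighbourhood of $(x,y)$ in $C\times C'$. As $C\times C'$ is
irreducible, this contradicts \eqref{eq:noproduct}. Thus $J\not\equiv0$. Since
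$J$ does not involve $z_1$, it does not vanish identically on $D$, and
\eqref{eq:triple} gives $k_j=3$.

\smallskip
\noindent\emph{Step 3b: if $L_j^2=0$ for all $j$, then $k_j=2$ for all $j$.}
In this case the linear system $|L_j|$ defines a morphism $f_j:X\to B_j$ onto
a curve. The section $P_j$ is a sum of products $s(x)\overline{s'(y)}$ with
$s,s'\in H^0(X,L_j)$. So $D_j$ is the preimage under $f_j\times f_j$ of an
irreducible curve $\Gamma_j\subset B_j\times\bar B_j$. Like $D_j$, this curve
projects onto both factors.

It suffices to treat $j=1$. Since $\sum_jm_j\,L_1\cdot L_j=L_1\cdot H>0$, we
may assume that $L_1\cdot L_2>0$. Then $(L_1+L_2)^2>0$, so
\[
f=(f_1,f_2):X\longrightarrow B_1\times B_2
\]
is surjective. Take a general point $((s_1,t_1),(s_2,t_2))$ of
$\Gamma_1\times\Gamma_2$. Both $s=(s_1,s_2)$ and $t=(t_1,t_2)$ are general
points of $B_1\times B_2$, hence smooth points and regular values of $f$.
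Also, for $a=1,2$, the curve $\Gamma_a$ is the graph of a biholomorphism near
$(s_a,t_a)$. Choose local coordinates $z_a$ on $B_a$ and $w_a$ on $\bar B_a$,
centred at $s_a$ and $t_a$, in which $\Gamma_a=\{z_a=w_a\}$. They pull back to
coordinates on $X\times\bar X$ around any point of
$f^{-1}(s)\times f^{-1}(t)$, and in these coordinates
\[
D_1=\{z_1=w_1\},\qquad D_2=\{z_2=w_2\}.
\]

Write $F=(z_1-w_1)^{m_1}u$, where $u$ is holomorphic and
$u|_{D_1}\not\equiv0$. The entries of $\Omega(u)$ have no pole along $D_1$,
and the only nonzero entry of $\Omega(z_1-w_1)$ is the upper left one, which
equals $(z_1-w_1)^{-2}$. Hence
\begin{equation}\label{eq:double}
\Delta=\frac{m_1}{(z_1-w_1)^2}\,\partial_{z_2}\partial_{w_2}\log u
+\det\Omega(u).
\end{equation}
Now $u$ vanishes on $D_2$. Its restriction $v(z_1,z_2,w_2):=u|_{w_1=z_1}$
therefore vanishes along $\{z_2=w_2\}$ to some finite order $\nu\ge1$, and
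\[
\bigl(\partial_{z_2}\partial_{w_2}\log u\bigr)\big|_{D_1}
=\partial_{z_2}\partial_{w_2}\log v
=\frac{\nu}{(z_2-w_2)^2}+O\bigl((z_2-w_2)^{-1}\bigr)\not\equiv0.
\]
By \eqref{eq:double}, $k_1=2$.

\medskip
\noindent\textbf{Step 4: Identification of the surface.}
Suppose first that some $L_j$, say $L_1$, has positive square. Then $k_1=3$,
and \eqref{eq:decomposition} gives
\[
K_X^2=\sum_{i,j}k_ik_j\,L_i\cdot L_j\ge9L_1^2\ge9.
\]
So $X\simeq\PP^2$ by Section~\ref{sec:standard}(a). Taking degrees in
\eqref{eq:decomposition} gives $3=3\deg L_1+\sum_{j>1}k_j\deg L_j$, with
every term positive. Hence $r=1$ and $L_1=\OO(1)$. With $m:=m_1$,
\[
F=P_1^m,\qquad P_1\text{ a sesquilinear form on }\CC^3.
\]

Otherwise all $L_j^2$ vanish, and $-K_X=2\sum_jL_j$. So
$X\simeq\PP^1\times\PP^1$ by Section~\ref{sec:standard}(b), and
$\sum_jL_j=\OO(1,1)$. Each $L_j$ is $\OO(d,0)$ or $\OO(0,d)$ for some $d\ge1$.
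Hence $r=2$ and, up to order, $L_1=\OO(1,0)$ and $L_2=\OO(0,1)$.
Lemma~\ref{lem:orders} gives $m_1=m_2=2/\mu=:m$, so
\[
F=P_1^mP_2^m,\qquad P_1,P_2\text{ sesquilinear forms on }\CC^2,
\]
with one form attached to each factor of $X$.

\medskip
\noindent\textbf{Step 5: Identification of the metric and the immersion.}
On the diagonal, $P_1(Z,Z)^m$ is positive in the first case, and
$P_1(Z,Z)^mP_2(W,W)^m$ is positive in the second, for all nonzero $Z$ and $W$.
The nonzero vectors form a connected set. Varying one vector at a time, we
see that each $P_j$ has constant argument on the diagonal, so it is a constant
multiple of a positive definite Hermitian form. After a linear change of
homogeneous coordinates we obtain
\begin{equation}\label{eq:final}
\sum_i|\varphi_i|^2=|Z|^{2m}
\qquad\text{or}\qquad
\sum_i|\varphi_i|^2=|Z|^{2m}|W|^{2m},
\end{equation}
respectively. By \eqref{eq:einstein}, $g=mg_{\FS}$ or
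$g=m(g_{\FS}\oplus g_{\FS})$. Both metrics are homogeneous.

What remains is an elementary instance of Calabi's rigidity \cite{Calabi}. Let
$\sigma$ be the column vector of the weighted monomials in (i) or (ii),
respectively. Its entries form a basis of $H^0(X,H)$, so
$(\varphi_0,\dots,\varphi_N)^{T}=A\sigma$ for a constant matrix $A$. By the
multinomial theorem, the right-hand side of \eqref{eq:final} is $|\sigma|^2$.
Thus $|A\sigma|^2=|\sigma|^2$. The products
$\sigma_\alpha\bar\sigma_\beta$ are linearly independent, so $A^*A=I$. The rows
of $A$ are also linearly independent, because the $\varphi_i$ are. Hence $A$ is
a square unitary matrix. This gives the stated value of $N$ and the stated form
of $\varphi$. The two cases exclude each other, since the two surfaces are not
isomorphic.
\end{proof}

\begin{corollary}
Conjecture~\ref{conj} is true for surfaces.
\end{corollary}

\begin{thebibliography}{99}

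\bibitem{ALZ}
C.~Arezzo, A.~Loi and F.~Zuddas, \emph{On homothetic balanced metrics},
Ann. Global Anal. Geom. \textbf{41} (2012), 473--491.

\bibitem{BandoMabuchi}
S.~Bando and T.~Mabuchi, \emph{Uniqueness of Einstein K\"ahler metrics modulo
connected group actions}, Algebraic Geometry, Sendai 1985, Adv. Stud. Pure
Math. \textbf{10}, North-Holland, 1987, 11--40.

\bibitem{CaibarLoi}
M.~Caib\u{a}r and A.~Loi, \emph{Compact projectively induced
K\"ahler--Einstein surfaces}, arXiv:2609.22832 (2026).

\bibitem{Calabi}
E.~Calabi, \emph{Isometric imbedding of complex manifolds},
Ann. of Math. (2) \textbf{58} (1953), 1--23.

\bibitem{Chern}
S.-S.~Chern, \emph{Einstein hypersurfaces in a K\"ahlerian manifold of
constant holomorphic curvature}, J. Differential Geom. \textbf{1} (1967),
21--31.

\bibitem{DiScalaSombra}
A.~J.~Di Scala and M.~Sombra, \emph{K\"ahler--Einstein toric submanifolds of
the projective space}, arXiv:2512.03617 (2025).

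\bibitem{Dolgachev}
I.~V.~Dolgachev, \emph{Classical Algebraic Geometry: A Modern View},
Cambridge University Press, 2012.

\bibitem{GangulySahi}
S.~Ganguly and S.~Sahi, \emph{On the classification of Stein spaces with
Bergman--Einstein metrics}, arXiv:2607.14621 (2026).

\bibitem{Hulin1996}
D.~Hulin, \emph{Sous-vari\'et\'es complexes d'Einstein de l'espace projectif},
Bull. Soc. Math. France \textbf{124} (1996), 277--298.

\bibitem{Hulin2000}
D.~Hulin, \emph{K\"ahler--Einstein metrics and projective embeddings},
J. Geom. Anal. \textbf{10} (2000), 525--528.

\bibitem{LoiZedda}
A.~Loi and M.~Zedda, \emph{K\"ahler Immersions of K\"ahler Manifolds into
Complex Space Forms}, Lecture Notes of the Unione Matematica Italiana
\textbf{23}, Springer, 2018.

\bibitem{MannoSalis}
G.~Manno and F.~Salis, \emph{$2$-dimensional K\"ahler--Einstein metrics induced
by finite dimensional complex projective spaces}, New York J. Math.
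\textbf{28} (2022), 420--432.

\bibitem{Smyth}
B.~Smyth, \emph{Differential geometry of complex hypersurfaces},
Ann. of Math. (2) \textbf{85} (1967), 246--266.

\bibitem{Tsukada}
K.~Tsukada, \emph{Einstein K\"ahler submanifolds with codimension $2$ in a
complex space form}, Math. Ann. \textbf{274} (1986), 503--516.

\end{thebibliography}

\end{document}
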